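\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\diag}{\mathrm{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Torsion quotients of arbitrary links]{Torsion quotients of arbitrary links and generalized $J$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

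\begin{abstract}
A torsion quotient of a link is obtained from its group by prescribing the orders of the meridians. Garnier and Haladjian related the torsion quotients of Seifert links to generalized $J$-groups, and proved that such a quotient, together with its reflections, determines the link among Seifert links.

In this paper we classify the torsion quotients of all links up to reflection isomorphism. Two of them are reflection isomorphic exactly when the links are related by four explicit moves on prime factors. One of these moves comes from the complex reflection groups $G_{10}$, $G_{11}$, $G_{18}$ and $G_{19}$. In particular, a prime link is determined among all links, up to mirror image, by any of its torsion quotients, the only exceptions being the dihedral quotients of two-bridge links.

When the prescribed orders are finite, we also obtain the classification up to abstract isomorphism, which needs one more move. Finally, we classify the finitely generated generalized $J$-groups as abstract groups.
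\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Coxeter group is recovered from its Artin group by turning the generators into involutions. In the same way, a complex reflection group of rank two is recovered from the group of a link by giving finite orders to the meridians (see \cite{BMR}). Building on work of Achar and Aubert \cite{AA} and of Gobet \cite{Gob}, Garnier and Haladjian \cite{GH} studied all the groups that this construction produces from \emph{Seifert links}, the links whose complement is Seifert fibered. The construction makes sense for every link.

\begin{definition}[\textbf{Torsion quotient}]
A \emph{labelled link} is a nonempty smooth link $L\subset\Sp^3$ with a \emph{label} $k_c\in\N_{\geqslant2}\cup\{\infty\}$ on each component $c$. Writing $m_c$ for a meridian of $c$, its \emph{torsion quotient} is
\[W(L):=\pi_1(\Sp^3\setminus L)/\langle\!\langle m_c^{k_c}\ |\ k_c<\infty\rangle\!\rangle.\]
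The \emph{reflections} of $W(L)$ are the conjugates of the nontrivial powers of the $m_c$. A \emph{reflection isomorphism} is an isomorphism which matches the two sets of reflections. An \emph{equivalence} $L\to L'$ is a homeomorphism of $\Sp^3$, possibly orientation reversing, which sends $L$ to $L'$ and preserves the labels.
\end{definition}

The classification results of \cite{GH} lead to the following rigidity theorem.

\begin{theorem}[{\cite[Theorem 1.15]{GH}}]\label{theo:GH}
Two Seifert links having reflection isomorphic torsion quotients are isotopic, up to mirror image.
\end{theorem}

Our goal is to remove the hypothesis on the links and, when the labels are finite, the hypothesis on the isomorphism. The conclusion cannot survive unchanged. With the label $2$, the figure-eight knot and the torus knot $T(2,5)$ both give the dihedral group of order $10$. With any label, the granny knot and the square knot give the same group. We determine all such coincidences.

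Every link is assembled from prime links and unknots, its \emph{factors}, by connected sums and split unions (see Section \ref{sec:decomp}). We call a labelled link \emph{exceptional} if it is equivalent to the torus link $T(2,4)$ with labels $(3,4)$ or $(3,5)$, or to $T(3,3)$ with labels $(2,3,4)$ or $(2,3,5)$. The corresponding torsion quotients are the Shephard--Todd groups $G_{10}$, $G_{18}$, $G_{11}$ and $G_{19}$ \cite{BMR}.

\begin{definition}[\textbf{Moves}]\label{def:moves}
A \emph{move} on a labelled link consists in orienting the link, modifying one factor $P$ in one of the following ways, reassembling the oriented factors as before, and forgetting the orientation.
\begin{enumerate}[label=(R\arabic*)]
\item Replace $P$ by its mirror image with all orientations reversed.
\item Reverse, in $P$ only, the orientation of a component labelled $2$.
\item If $P$ is a two-bridge link with all labels $2$, replace it by any oriented two-bridge link with the same determinant and all labels $2$.
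\item If $P$ is exceptional, reverse, in $P$ only, the orientation of the component labelled $3$.
\end{enumerate}
\end{definition}

\begin{theorem}[\textbf{Classification up to reflection isomorphism}]\label{theo:refl}
Let $L$ and $L'$ be arbitrary labelled links. The groups $W(L)$ and $W(L')$ are reflection isomorphic if and only if $L'$ is obtained from $L$ by isotopies and moves {\rm(R1)--(R4)}.
\end{theorem}

The move (R4) is not a consequence of the others (Remark \ref{rem:R4}). For abstract isomorphisms there is one more source of coincidences: the Hopf link with labels $(2,3)$ and the unknot with label $6$ both give $\Z/6\Z$. We therefore add a fifth move.
\begin{enumerate}[label=(R\arabic*),start=5]
\item Replace an unknot or a Hopf link which is split from the rest of the link by a labelled unknot or Hopf link having an isomorphic torsion quotient.
\end{enumerate}

\begin{theorem}[\textbf{Classification up to isomorphism}]\label{theo:abs}
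Let $L$ and $L'$ be labelled links with finite labels. The groups $W(L)$ and $W(L')$ are isomorphic if and only if $L'$ is obtained from $L$ by isotopies and moves {\rm(R1)--(R5)}.
\end{theorem}

On a link with a single factor, (R1), (R2) and (R4) do not change the equivalence class. This gives the following statement.

\begin{corollary}[\textbf{Prime links}]\label{cor:prime}
Let $L$ be a prime labelled link and let $L'$ be any labelled link. Assume one of the following:
\begin{itemize}
\item $W(L)$ and $W(L')$ are reflection isomorphic;
\item $W(L)\cong W(L')$, the labels of $L$ are finite, and $L$ is not the Hopf link.
\end{itemize}
Then either $L$ and $L'$ are equivalent, or they are two-bridge links with the same determinant and all labels $2$.
\end{corollary}

Several cases were known besides Theorem \ref{theo:GH}.
\begin{itemize}
\item When all labels are $2$, $W(L)$ is the $\pi$-orbifold group of Boileau and Zimmermann \cite{BZ}. By their work and the orbifold theorem, it determines the prime links with at least three bridges (see also \cite{BKN}).
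\item For a constant finite label, Takeuchi \cite[Theorem 8.1]{Tak} treated the prime links whose orbifold is sufficiently large. Fukuda and Ishikawa \cite{FI} used these groups to distinguish prime non-torus knots with a label at least $3$, and pointed out the obstacle raised by composite knots.
\item For knots with the label $\infty$, see \cite{Whi,GL} in the prime case and \cite{FW} in the composite case.
\item The labelled links with a finite torsion quotient can be read off the tables of Dunbar \cite{Dun}. They are listed in \cite{MeSm}.
\end{itemize}

After some preliminaries in Section \ref{sec:prelim}, we show in Section \ref{sec:infinite} that isomorphisms between infinite torsion quotients of prime links with finite labels are induced by equivalences. This step follows the strategy of \cite{BZ} and only uses standard tools. For finite groups the statement is false, since an isomorphism may send a meridian to a power of a meridian with an exponent other than $\pm1$, or to an element which is not a reflection. We measure this failure in Section \ref{sec:finite}. The main theorems are proved in Section \ref{sec:classif}.

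In Section \ref{sec:seifert} we return to the setting of \cite{GH}. We recover Theorem \ref{theo:GH} with only one of the links assumed to be Seifert, and we classify the finitely generated generalized $J$-groups as abstract groups, infinite parameters included (Theorem \ref{theo:J}). This also shows that Theorem \ref{theo:abs} becomes false if a single infinite label is allowed. Outside this family, we do not classify torsion quotients with infinite labels up to abstract isomorphism.

\section{Preliminaries on torsion quotients}\label{sec:prelim}
\subsection{Elementary definitions and results}
We write $g\sim g'$ for conjugate elements, $\mu_k$ for the group of $k$-th roots of unity, and $\Z/\infty\Z:=\Z$. The set of components of $L$ is denoted by $C(L)$. If $L$ is oriented, $m_c$ is the positive meridian, which is well defined up to conjugacy.

The abelianization of $W(L)$ is $\bigoplus_c\Z/k_c\Z$, with the $m_c$ as standard generators. Hence $m_c$ has order $k_c$, and a relation $m_c^i\sim m_d^j\neq1$ forces $c=d$ and $i\equiv j \bmod k_c$. Also, the group $W(L)$ detects whether all labels are finite.

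An equivalence $h:L\to L'$ of oriented links sends $m_c$ to $m_{h(c)}^{\pm1}$ in the link group, up to conjugacy. When the sign is $+$, we say that $h$ \emph{preserves the meridian of $c$}. If $k_c\geqslant3$, the sign can be read on the induced isomorphism $h_*:W(L)\to W(L')$. If $h$ preserves the orientation of $\Sp^3$, then it comes from an isotopy, and it preserves the meridian of $c$ exactly when it preserves the orientation of $c$.

\begin{definition}[\textbf{Marked components}]
Let $L,L'$ be oriented and let $\varphi:W(L)\to W(L')$ be an isomorphism. A component $c$ of $L$ is \emph{marked} if
\[\varphi(m_c)\sim m_{c'}^{u_c}\]
for a component $c'$ of $L'$ with $k_{c'}=k_c$ and a unit $u_c$ of $\Z/k_c\Z$. It is \emph{normalized} if, in addition, $k_c=2$ or $u_c\neq-1$.
\end{definition}

Both $c'$ and $u_c$ are unique, and the map $c\mapsto c'$ is injective. A marked component which is not normalized becomes so after reversing the orientation of $c'$.

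\begin{lemma}\label{lem:marked}
Let $S\subset C(L)$ and $S'\subset C(L')$. Assume that $\varphi$ sends each $m_c$ with $c\in S$ to a conjugate of a power of some $m_d$ with $d\in S'$, and that the symmetric condition holds for $\varphi^{-1}$. Then every $c\in S$ is marked, and $c\mapsto c'$ is a bijection $S\to S'$. For a reflection isomorphism, this applies to $S=C(L)$ and $S'=C(L')$.
\end{lemma}
\begin{proof}
Write $\varphi(m_c)\sim m_{d}^u$ and $\varphi^{-1}(m_{d})\sim m_e^v$. Then $m_c\sim m_e^{uv}$, so $e=c$ and $uv\equiv1\bmod k_c$. Comparing orders, $k_c$ and $k_d$ divide each other, so $c$ is marked. The same argument for $\varphi^{-1}$ provides the inverse map.
\end{proof}

\subsection{Reminders on prime decompositions}\label{sec:decomp}
A link is \emph{prime} if it is non-split, is not the unknot, and every sphere meeting it transversely in two points bounds a ball which meets it in an unknotted arc. The Hopf link is prime. By convention, our two-bridge links are prime as well.

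Any oriented link $L$ can be built by adding oriented links $P_1,\dots,P_n$ one at a time, either by split union or by connected sum along one component \cite{Has}. Here each $P_i$ is prime, or is an unknot which takes part in no connected sum. We fix such a decomposition and call the $P_i$ the \emph{factors} of $L$.

Distinct components of a factor $P$ end up in distinct components of $L$. We thus regard $C(P)$ as a subset of $C(L)$, and $P$ inherits labels. A component is \emph{shared} if it belongs to at least two factors. Since a summand can be shrunk and slid along a component, the oriented link $L$ is determined up to isotopy by its oriented factors and the inclusions $C(P)\subset C(L)$.

By van Kampen's theorem, a split union gives a free product of torsion quotients, and a connected sum along $c$ gives an amalgamated product over $\langle m_c\rangle$. Hence $W(L)$ is the fundamental group of a tree of groups $\mathcal G(L)$ with vertex groups $W(P_i)$. If $P_i$ is attached along $c$, it is joined to an earlier factor containing $c$ by an edge with group $\langle m_c\rangle$. If it is added by split union, it is joined to $P_1$ by an edge with trivial group.

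\begin{lemma}\label{lem:retract}
Let $P$ be a factor of $L$, and let $g\in W(P)\setminus\{1\}$ be conjugate in $W(L)$ to $m_d^u$. Then $d\in C(P)$, and $g$ is conjugate to $m_d^u$ in $W(P)$.
\end{lemma}
\begin{proof}
We define a retraction $\pi:W(L)\to W(P)$. For a factor $Q\neq P$, consider the first edge of the path from $P$ to $Q$ in $\mathcal G(L)$. If its group is trivial, send $W(Q)$ to $1$. If its group is $\langle m_c\rangle$, map $W(Q)$ to this group by sending the meridians of $c$, if any, to $m_c$ and the other meridians to $1$. These maps agree on the edge groups. Moreover $\pi(m_d)=1$ for $d\notin C(P)$. It remains to apply $\pi$ to the relation $g\sim m_d^u$.
\end{proof}

\subsection{Reminders on orbifolds}
Let $P$ be a prime link or an unknot, with finite labels. Then $W(P)$ is the fundamental group of the closed orientable orbifold $\Oo(P)$ with underlying space $\Sp^3$ and isotropy of order $k_c$ along $c$. A sphere transverse to $P$ meets each component an even number of times. Thus $\Oo(P)$ has no bad $2$-suborbifold, and an orientable spherical $2$-suborbifold meets $P$ in zero or two points. It follows that $\Oo(P)$ is irreducible.

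We use the orbifold theorem \cite{BP,BLP} in the following form, which incorporates the equivariant sphere and torus decompositions (see \cite{BMP,MeSc}).

\begin{theorem}[\textbf{Orbifold theorem}]\label{theo:orb}\hfill
\begin{enumerate}[(a)]
\item If $W(P)$ is finite, then $\Oo(P)$ is the quotient of $\Sp^3$ by a finite subgroup of $SO(4)$.
\item If $W(P)$ is infinite, then $\Oo(P)$ is finitely covered by a closed aspherical manifold. Either $\Oo(P)$ is geometric, or a nonempty family of disjoint Euclidean $2$-suborbifolds, possibly one-sided, cuts it into finite volume quotients of $\Hy^3$ and $\R\times\Hy^2$. This family lifts to the geometric decomposition of any finite manifold cover.
\end{enumerate}
\end{theorem}

In particular, $W(P)$ is finite or one-ended.

\section{Prime links with an infinite torsion quotient}\label{sec:infinite}
This section is devoted to the following result. Closely related statements appear in \cite{BZ,Tak}. We include a proof because we need arbitrary labels, and because we need to realize the given isomorphism.

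\begin{theorem}[\textbf{Realization of isomorphisms}]\label{theo:infinite}
Let $P,P'$ be prime links with finite labels and infinite torsion quotients. Every isomorphism $\varphi:W(P)\to W(P')$ is induced, up to conjugacy, by an equivalence $P\to P'$.
\end{theorem}

\subsection{Geometric pieces}
The next lemma is the averaging argument behind the rigidity of the Seifert construction of Conner and Raymond (see \cite{LR}).

\begin{lemma}\label{lem:cocycle}
Let $G$ act on a manifold $B$, and linearly on $\R^d$ through $g\mapsto A_g$. Let $N$ be a normal subgroup acting trivially on both, such that $G/N$ acts properly discontinuously and cocompactly on $B$. Consider two continuous actions on $\R^d\times B$ of the form
\[g\cdot_i(t,b)=(A_gt+c_i(g,b),\,gb),\qquad i=1,2.\]
If they agree on $N$, then they are conjugate by a homeomorphism.
\end{lemma}
\begin{proof}
The difference $\delta:=c_2-c_1$ satisfies $\delta(qg,b)=A_q\delta(g,b)+\delta(q,gb)$ and vanishes on $N$. Hence $\delta(g,b)$ only depends on $b$ and on the class of $g$ in $G/N$. Choose a compactly supported continuous function $\rho$ on $B$ with $\sum_{q\in G/N}\rho(qb)=1$, and set
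\[f(b):=-\sum_{q\in G/N}\rho(qb)\,A_q^{-1}\delta(q,b).\]
The above identity gives $f(gb)=A_gf(b)+\delta(g,b)$. This says that $(t,b)\mapsto(t+f(b),b)$ conjugates the first action to the second.
\end{proof}

A \emph{block} is the space obtained from $\Hy^3$ or $\R\times\Hy^2$, equipped with a nonuniform lattice of orientation preserving isometries, by removing an invariant family of small open cusp neighbourhoods. These are horoballs in the first case, and products of $\R$ with horodiscs in the second. The boundary of a block consists of planes, which have pairwise distinct stabilizers.

\begin{proposition}\label{prop:pieces}
Let $G,G'$ be discrete cocompact groups of orientation preserving isometries of $Y,Y'$, and let $\varphi:G\to G'$ be an isomorphism. Assume that either $Y=Y'$ is one of the six contractible Thurston geometries, or $Y,Y'$ are blocks of the same geometry and $\varphi$ matches the stabilizers of their boundary planes. Then there is a $\varphi$-equivariant homeomorphism $Y\to Y'$.
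\end{proposition}
\begin{proof}
For Euclidean geometry this is Bieberbach's theorem. For $\Hy^3$ it is Mostow--Prasad rigidity, followed in the case of blocks by a radial adjustment of the horospheres.

In the other cases we use the description of lattices in \cite{Sco}. We have $Y=\R^d\times B$, with $d=2$ and $B=\R$ for $\mathrm{Sol}$, and $d=1$ otherwise. The action of $G$ has the form given in Lemma \ref{lem:cocycle}. The elements of $G$ which are translations of the factor $\R^d$ form a lattice $N$ of $\R^d$, and $G/N$ acts properly discontinuously and cocompactly on $B$ by isometries. For $\mathrm{Nil}$, the group $N$ is the center of the largest nilpotent normal subgroup of $G$. In the other cases it is the largest abelian normal subgroup. With the same notation for $G'$, we therefore have $\varphi(N)=N'$.

There is a $\varphi$-equivariant homeomorphism $B\to B'$. If $B$ is a line or a Euclidean plane, this is Bieberbach's theorem, the kernel of the action being the largest finite normal subgroup of $G/N$. If $B=\Hy^2$, it is Macbeath's theorem that every isomorphism of cocompact discrete subgroups of $\mathrm{Isom}(\Hy^2)$ is induced by a homeomorphism \cite{Mac}. If $B$ has boundary, we turn its boundary lines into mirrors. This amalgamates $G/N$ with $H\times\Z/2\Z$ along one boundary stabilizer $H$ from each conjugacy class. The isomorphism extends to the enlarged groups, to which Macbeath's theorem applies. The resulting homeomorphism matches the new mirrors, so it restricts to $B\to B'$.

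We identify $B$ with $B'$ in this way, and the two copies of $\R^d$ by the linear extension of $\varphi|_N$. The linear parts of the two actions then agree, since $A_g$ is determined by the conjugation action of $g$ on $N$. Lemma \ref{lem:cocycle} applies.
\end{proof}

\subsection{Proof of the realization theorem}
Write $W,W'$ for the two groups and $X,X'$ for the universal covers of the orbifolds. It suffices to construct a $\varphi$-equivariant homeomorphism $X\to X'$. Such a map preserves the orders of point stabilizers, so it descends to an equivalence inducing $\varphi$.

Choose a normal subgroup $\Gamma$ of finite index in $W$ such that $M:=X/\Gamma$ and $M':=X'/\varphi(\Gamma)$ are manifolds. If both orbifolds are geometric, they have the same geometry because $\pi_1M\cong\pi_1M'$, and we conclude by Proposition \ref{prop:pieces}. Otherwise one of $M,M'$ is Haken. By Waldhausen's theorem \cite{Wal}, $\varphi|_\Gamma$ is then induced by a homeomorphism $M\to M'$. After an isotopy, it respects the geometric decompositions, which are thus both nontrivial.

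Thicken the Euclidean suborbifolds of Theorem \ref{theo:orb}. Then $X$ is a union of blocks $X_v$ and slabs $E_e\times[-1,1]$, indexed by the vertices and edges of a tree $T$. Here $E_e$ is a Euclidean plane, and the stabilizer $W_e$ acts on the slab by isometries of both factors. The same holds for $X'$ with a tree $T'$.

The homeomorphism $M\to M'$ gives an isomorphism $T\to T'$ which is equivariant for $\Gamma$. Distinct vertices have distinct stabilizers in $\Gamma$, because edge stabilizers are virtually abelian and vertex stabilizers are not. Since $\Gamma_{wv}=w\Gamma_vw^{-1}$ for $w\in W$, the isomorphism $T\to T'$ is equivariant for the whole of $W$.

Apply Proposition \ref{prop:pieces} to one block in each $W$-orbit, and extend by equivariance. We get a $\varphi$-equivariant homeomorphism $F$ between the unions of the blocks. It matches the boundary planes as prescribed by $T\to T'$, since the boundary planes of a block are determined by their stabilizers.

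It remains to extend $F$ over one slab in each orbit. By Bieberbach's theorem, there is a $W_e$-equivariant affine isomorphism $\alpha:E_e\to E'_{e'}$. Let $W_e^0$ be the subgroup of $W_e$ preserving both sides of the slab. The restrictions $F_\pm$ of $F$ to $E_e\times\{\pm1\}$ are $W_e^0$-equivariant.

The orbifold $E_e/W_e^0$ is a torus, or a sphere with three or four cone points. Every homeomorphism of such an orbifold is isotopic to an affine one (see \cite[Chapter 2]{FM}). Hence $\alpha^{-1}F_\pm$ is $W_e^0$-equivariantly isotopic to an affine map commuting with $W_e^0$. Such a map is a translation by an invariant vector, so $F_\pm$ is $W_e^0$-equivariantly isotopic to $\alpha$.

We define $F$ on $E_e\times[0,1]$ by an isotopy from $\alpha$ to $F_+$. On $E_e\times[-1,0]$ we use an isotopy from $F_-$ to $\alpha$ if $W_e=W_e^0$, and we extend by equivariance otherwise. The two halves agree on $E_e\times\{0\}$ because $\alpha$ is $W_e$-equivariant. This proves Theorem \ref{theo:infinite}. \qed

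\section{Prime links with a finite torsion quotient}\label{sec:finite}
Throughout this section, $P$ is a prime link or an unknot such that $G:=W(P)$ is finite. By Theorem \ref{theo:orb}, we may assume that $G\subset SO(4)$ and $\Oo(P)=\Sp^3/G$.

The reflections of $G$ are its nontrivial elements having a fixed point in $\Sp^3$, and each of them fixes a plane of $\R^4$. The components of $P$ correspond to the orbits of these planes, and $m_c$ is a rotation of angle $\pm2\pi/k_c$ about such a plane. As the singular locus is a link, point stabilizers in $\Sp^3$ are cyclic and distinct fixed planes meet only at $0$. An element of $O(4)$ which conjugates two such groups induces an equivalence of the corresponding links.

\subsection{Determination of the groups}
\begin{lemma}\label{lem:abelian}
If $G$ has a central reflection, then $G$ is abelian and $P$ is the unknot or the Hopf link.
\end{lemma}
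\begin{proof}
The group $G$ preserves the fixed plane $\Pi$ of the central reflection. No element of $G$ fixes exactly a line of $\Pi$. Hence $G$ acts by rotations on $\Pi$, and therefore on $\Pi^\perp$. Being generated by reflections, it is a diagonal group $\mu_a\times\mu_b$.
\end{proof}

The following description can be extracted from \cite{Dun}. We derive it directly in the form we need. For unit quaternions $l,r$, we write $[l,r]\in SO(4)$ for the map $x\mapsto lxr^{-1}$. It fixes $x\neq0$ if and only if $l=xrx^{-1}$. We denote the binary tetrahedral, octahedral and icosahedral groups by $2T$, $2O$ and $2I$.

\begin{proposition}[\textbf{The three types}]\label{prop:types}
If $G$ is nonabelian, then one of the following holds, up to conjugacy in $O(4)$.
\begin{enumerate}[label={\rm(\Roman*)}]
\item All labels are equal to $2$.
\item Some label is at least $3$, and $G$ is an irreducible subgroup of $U(2)$.
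\item $G=\{[l,r]\ |\ l\in2T,\ r\in\langle e^{2\pi i/n},j\rangle\}$ with $n\equiv6\bmod 12$. In this case $|G|=24n$, and $P$ has two components, labelled $2$ and $3$.
\end{enumerate}
The type only depends on the abstract group $G$.
\end{proposition}
\begin{proof}
Assume that some meridian $m$ has order $k\geqslant3$. Let $\widetilde G:=\{(l,r)\ |\ [l,r]\in G\}$, and let $\Lambda,R$ be its two projections. If one of them is cyclic, then $G$ commutes with an orthogonal complex structure, and we are in case (II). Assume from now on that neither is cyclic. We will use the following fact.
\begin{itemize}
\item[$(*)$] There are no $(l_1,r_1),(l_2,r_2)\in\widetilde G$ such that $\langle l_1,l_2\rangle$ and $\langle r_1,r_2\rangle$ are both quaternion groups $Q_8$.
\end{itemize}
Indeed, $(l_1,l_2)$ and $(r_1,r_2)$ would be orthonormal pairs of pure quaternions, hence conjugate by some $x\in\Sp^3$. The stabilizer of $x$ would contain two distinct involutions.

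Suppose first that both $\Lambda$ and $R$ are among $2T,2O,2I$. Set $\Lambda_0:=\{l\ |\ (l,1)\in\widetilde G\}$ and define $R_0$ likewise, so that $\Lambda/\Lambda_0\cong R/R_0$. A normal subgroup of $2T$, $2O$ or $2I$ either contains $Q_8$ and has index at most $6$, or lies in $\{\pm1\}$ and has index at least $12$. So either $\Lambda_0$ and $R_0$ both contain $Q_8$, or $\widetilde G$ induces an isomorphism $\Lambda/\{\pm1\}\to R/\{\pm1\}$, which matches two Klein four-groups. Both cases contradict $(*)$.

After conjugating in $O(4)$, we may thus assume that $R=\langle e^{2\pi i/n},j\rangle$ with $n$ even. We view the quaternions as $\C^2$ by right multiplication. An element $[l,r]$ of $G$ is linear if $r\in\C$, and antilinear otherwise. The map $x\mapsto xix^{-1}$ identifies the set of complex lines with the sphere $\Sp^2$ of unit pure quaternions. On it, $[l,r]$ acts by $v\mapsto\pm lvl^{-1}$, with the sign $-$ in the antilinear case. Let $\overline G\subset O(3)$ be the image of $G$.

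Since $G$ is generated by reflections, it contains an antilinear reflection. For any such $[l,r]$, the quaternion $r$ is pure, hence so is $l$. It is thus an involution, and it acts on $\Sp^2$ as a mirror symmetry. Consequently $\Sp^2/\overline G$ is a disc with mirror boundary, and $m$ is linear.

The fixed plane of $m$ is a complex line $v$. No antilinear element of $G$ preserves $v$, as it would fix exactly a real line in it. So $v$ gives an interior cone point of the disc, whose order $p$ is a multiple of $k$. The orbifold Euler characteristic of the disc is positive, which leaves two possibilities.
\begin{itemize}
\item There is no other cone point and no corner. Then $\overline G$ is generated by a rotation about $v$ and the equatorial symmetry. This makes $\Lambda$ cyclic, which we excluded.
\item We have $p=k=3$, there is no other cone point, and there is one corner, of order $2$. Then $\overline G=A_4\times\{\pm1\}$ and $\Lambda=2T$.
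\end{itemize}
In the second case, the orbit of $v$ contains the orthogonal line $-v$. In a suitable basis, $G$ contains $\diag(1,\omega)$ and $\diag(\omega,1)$, where $\omega=e^{2\pi i/3}$. It thus contains $\diag(\omega^{-1},\omega)\in SU(2)$, so $\Lambda_0$ has an element of order $3$. Hence $\Lambda_0=2T$ and $\widetilde G=2T\times R$. We have $3\mid n$ because of $m$, and $4\nmid n$ by $(*)$.

It follows that $G/Z(G)=G/\{\pm1\}$ is the product of $A_4$ with a dihedral group of order $n$, and that the abelianization of $G$ is $\Z/6\Z$. As one label is $3$, the labels are $2$ and $3$.

Lastly, type (I) is characterized by an abelianization of exponent $2$. In type (II), $G/Z(G)$ embeds in $SO(3)$. In type (III) it does not, since it contains $(\Z/3\Z)^2$.
\end{proof}

We need a closer look at type (II). There $Z(G)$ consists of scalars, and $\overline G=G/Z(G)$ is a noncyclic rotation group of the sphere $\Sp^2$ of complex lines. It has three orbits of poles, whose stabilizers have orders
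\[(p_1,p_2,p_3)=(2,2,n),\ (2,3,3),\ (2,3,4)\text{ or }(2,3,5).\]
For $v\in\Sp^2$, let $k(v)$ be the order of the pointwise stabilizer of the line $v$ in $G$. This stabilizer is generated by the element $r_v$ which acts by $e^{2\pi i/k(v)}$ on the orthogonal line. The function $k$ equals $1$ away from the poles, and takes a value $k_i$ dividing $p_i$ on the $i$-th orbit. The components of $P$ correspond to the orbits with $k_i>1$.

Since the $r_v$ generate $G$, the group is determined by the function $k$. Let $G'$ be another group of type (II), with function $k'$. An isometry $\tau$ of $\Sp^2$ carrying $k$ to $k'$ lifts to a unitary or antiunitary map. This map conjugates $r_v$ to $r_{\tau(v)}^{\det\tau}$, so it induces an equivalence.

In particular, a link of type (II) with labels $(3,4)$, $(3,5)$, $(2,3,4)$ or $(2,3,5)$ is determined by its labels. The four exceptional links have finite nonabelian groups, which are of type (II) by Proposition \ref{prop:types}. They are therefore exactly these four links.

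The automorphism in the next lemma is an instance of the Galois automorphisms of Marin and Michel \cite{MM}.

\begin{lemma}\label{lem:galois}
If $P$ is exceptional, then $G$ has an automorphism which sends the meridian of order $3$ to a conjugate of its inverse and fixes the other meridians.
\end{lemma}
\begin{proof}
The poles of order $3$ form a single orbit. If $v$ is one of them, $G$ contains the scalar $r_vr_{-v}=\omega$. Let $\theta(g)\in\mu_3$ be the $3$-part of $\det g\in\mu_{60}$, and set $\gamma(g):=\theta(g)^{-1}g$. This is an endomorphism of $G$. We have $\theta(\gamma(g))=\theta(g)^{-1}$, so $\gamma^2$ is the identity. It fixes the elements of order prime to $3$, and $\gamma(r_v)=r_{-v}^{-1}\sim r_v^{-1}$.
\end{proof}

\subsection{Isomorphisms}
\begin{theorem}[\textbf{Isomorphisms of factors}]\label{theo:local}
Let $P,P'$ be oriented prime links with finite labels and nonabelian torsion quotients, finite or not. Let $\varphi:W(P)\to W(P')$ be an isomorphism, and let $S\subset C(P)$ be a possibly empty set of normalized marked components. Then one of the following holds.
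\begin{enumerate}[(a)]
\item $P$ and $P'$ are two-bridge links with the same determinant and all labels $2$.
\item There is an equivalence $h:P\to P'$ with $h(c)=c'$ for all $c\in S$. It preserves the meridian of every $c\in S$ with $k_c\geqslant3$, except possibly when $P$ is exceptional and $k_c=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
If the groups are infinite, take the equivalence $h$ of Theorem \ref{theo:infinite}. For $c\in S$ we get $m_{h(c)}^{\pm1}\sim m_{c'}^{u_c}$, so $h(c)=c'$. If $k_c\geqslant3$, the sign is $+$ because $u_c\neq-1$. We now assume that $G:=W(P)$ and $G':=W(P')$ are finite. They have the same type.

\smallskip\noindent\underline{Type (I).}
Each of $P,P'$ is a two-bridge link, or a Montesinos link with three tangles $\beta_i/\alpha_i$ where $\alpha_i\geqslant2$ and $\sum1/\alpha_i>1$ (see \cite{Dun} or \cite[Section 3]{BKN}). We refer to \cite[Chapter 12]{BZH} for the standard properties of these links.

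Let $G^+$ be the kernel of the morphism $G\to\Z/2\Z$ which is nontrivial on every meridian. It is the fundamental group of the double branched cover. It contains no reflection, hence no involution other than $-1$. Any other subgroup of index $2$ contains the conjugacy class of a meridian, hence at least two involutions by Lemma \ref{lem:abelian}. Therefore $\varphi(G^+)=G'^+$.

The group $G^+$ is cyclic exactly in the two-bridge case, and its order is then the determinant. This gives (a).

In the Montesinos case, the double branched covers are spherical manifolds with isomorphic noncyclic groups. Such a group determines the Seifert invariants over $\Sp^2$ up to orientation \cite[Section 6.2]{Orl}. These invariants determine a Montesinos link with three tangles. So $P$ and $P'$ are equivalent, and we may assume that $P=P'$.

The center of $G^+$ is generated by the regular fiber, and $G/Z(G^+)$ is the triangle Coxeter group of type $(\alpha_1,\alpha_2,\alpha_3)$. The meridians of the strands joining two consecutive tangles map to the reflection in the corresponding side. Define the \emph{weight} of $c$ as the number of conjugates of the image of $m_c$ in this Coxeter group. The map $c\mapsto c'$ preserves weights, so it extends to a permutation of $C(P)$ which preserves weights. It remains to realize this permutation by an equivalence.

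The number of components is the number of even $\alpha_i$. For $(2,3,3)$ and $(2,3,5)$, the link is a knot. The weights are $3,6$ for $(2,3,4)$, and $1,n$ for $(2,2,n)$ with $n$ odd. In all these cases the permutation is trivial.

For $(2,2,n)$ with $n$ even, the weights are $1,n/2,n/2$. Moving all integral twists into one tangle, we draw $P$ with the tangles $1/2,\ \beta/n,\ 1/2$ in a row. A rational tangle is isotopic to its image under the half-turn about its vertical axis. Hence the half-turn about the vertical axis of the diagram yields a self-equivalence exchanging the two components of weight $n/2$. For $n=2$, any of the three tangles can be put in the middle, and we get all permutations. This gives (b).

\smallskip\noindent\underline{Type (II).}
As $G/Z(G)\cong G'/Z(G')$, we may assume that $\overline G=\overline{G'}$. We first find a rotation of $\Sp^2$ which carries $k$ to $k'$, and the orbit of $c$ to that of $c'$ for every $c\in S$. Recall that $\bigoplus\Z/k_i\Z\cong\bigoplus\Z/k_i'\Z$.
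\begin{itemize}
\item For $(2,3,5)$, this forces $k=k'$, and the labels are distinct.
\item For $(2,3,3)$, it determines $k_1$ and the unordered pair $k_2,k_3$. A rotation normalizing $\overline G$ exchanges the last two orbits.
\item For $(2,3,4)$, we have $\overline G=S_4$. The only ambiguity is between $(k_1,k_3)=(2,1)$ and $(1,2)$. The latter cannot occur, since all reflections would map into $A_4$. Hence $k=k'$. If $k_1=k_3=2$, the two components labelled $2$ are told apart by the parity of their meridians in $S_4$, which $\varphi$ preserves.
\item For $(2,2,n)$, we have $n\geqslant k_3\geqslant3$. Let $D\subset G$ be the preimage of the unique cyclic subgroup of order $n$ of $\overline G$. It is the diagonal subgroup in a suitable basis, and $\varphi(D)=D'$. Now $k_3$ is even if and only if $D$ contains all the matrices $\diag(\pm1,\pm1)$, that is, if and only if $D$ contains a Klein four-group. So $k_3$ and $k_3'$ have the same parity. The abelianization then determines $k_3$ and the unordered pair $k_1,k_2$. The rotation of angle $\pi/n$ exchanges the first two orbits.
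\end{itemize}
In each case we obtain an equivalence $h$ with $h(c)=c'$ for $c\in S$.

The group $\overline G$ is the rotation subgroup of a triangle Coxeter group, whose mirror symmetries preserve each orbit of poles. Such a symmetry induces a self-equivalence of $P$ which preserves each component and inverts every meridian up to conjugacy. We can therefore arrange that $h$ preserves the meridian of any one chosen component with label at least $3$.

This gives (b) if $S$ contains at most one such component, or if $P$ is exceptional. In the remaining case, $\overline G=A_4$ and $S$ contains two components $c,d$ labelled $3$. They are normalized, so $u_c=u_d=1$. Choose $h$ preserving the meridian of $c$, and set $\psi:=h_*^{-1}\varphi$. Then $\psi(m_c)\sim m_c$ and $\psi(m_d)\sim m_d^{\pm1}$. Each of $m_c$ and $m_d$ generates the abelianization $\Z/3\Z$ of $G/Z(G)$. So $\psi$ acts trivially on this group, and the sign is $+$.

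\smallskip\noindent\underline{Type (III).}
The order of $G$ determines $n$, so there is an equivalence $h:P\to P'$. The two labels are distinct, so $h(c)=c'$ for $c\in S$. The meridian of order $3$ can be written $[l,r]$ with $l\in2T$ of order $3$ and $r\in\C$. Some $u\in2O$ conjugates $l$ to $l^{-1}$. Then $[u,j]$ normalizes $G$ and inverts this meridian. Composing $h$ with the induced self-equivalence if necessary, we get (b).
\end{proof}

\section{Classification of torsion quotients}\label{sec:classif}
\subsection{Invariance under the moves}
\begin{proposition}\label{prop:moves}
The moves {\rm(R1)--(R4)} preserve $W(L)$ up to reflection isomorphism. The move {\rm(R5)} preserves it up to isomorphism.
\end{proposition}
\begin{proof}
The move (R5) replaces a free factor by an isomorphic group. Let $P^\flat$ be obtained from a factor $P$ by one of the other moves. We claim that some isomorphism $W(P)\to W(P^\flat)$ sends each $m_c$ to a conjugate of $m_c$.

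For (R1), it is induced by the mirror symmetry. For (R2), it is the identity, as $m_c=m_c^{-1}$. For (R4), it is given by Lemma \ref{lem:galois}. For (R3), both groups are $\langle a,b\ |\ a^2=b^2=(ab)^\delta=1\rangle$, where $\delta$ is the determinant and $a,b$ are the meridians of the two bridges. This presentation is symmetric in $a$ and $b$, so any matching of the components is realized.

We extend this isomorphism by adding the factors one at a time, using the identity on the other factors. At a connected sum along $c$, we first compose with inner automorphisms on both sides, so that the amalgamated copy of $m_c$ is sent to the amalgamated copy of $m_c$. The resulting isomorphism sends each meridian to a conjugate of the corresponding meridian.
\end{proof}

\subsection{Recovering the factors}
\begin{proposition}\label{prop:factors}
Let $L,L'$ be oriented links with finite labels, and let $\varphi:W(L)\to W(L')$ be an isomorphism.
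\begin{enumerate}[(a)]
\item There is a bijection $P\mapsto P'$ between the factors such that $\varphi$, composed with an inner automorphism depending on $P$, restricts to an isomorphism $\varphi_P:W(P)\to W(P')$.
\item The shared components of $L$ are marked, and $c\mapsto c'$ maps them bijectively to the shared components of $L'$.
\item If $c$ is marked, then $c\in C(P)$ if and only if $c'\in C(P')$. In this case $\varphi_P(m_c)$ is conjugate to $m_{c'}^{u_c}$ in $W(P')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T,T'$ be the Bass--Serre trees of $\mathcal G(L),\mathcal G(L')$. Their edge groups are finite. They are also proper subgroups of the adjacent vertex groups. Indeed, if $W(P)=\langle m_c\rangle$, then $P$ is a knot, hence an unknot by Lemma \ref{lem:abelian}, and it takes part in no connected sum. It follows that the stabilizer of a vertex fixes no other vertex.

Vertex groups are finitely generated, and finite or one-ended. Hence they fix a vertex whenever they act on a tree without inversions and with finite edge stabilizers \cite{SW}. For a vertex $v$ of $T$, there are thus vertices $v'$ of $T'$ and $w$ of $T$ with
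\[\varphi(\mathrm{Stab}\,v)\subset\mathrm{Stab}\,v'\subset\varphi(\mathrm{Stab}\,w).\]
This forces $w=v$, and both inclusions are equalities. By symmetry, $v\mapsto v'$ is a $\varphi$-equivariant bijection between the vertex sets. Passing to orbits gives (a).

If $c$ is shared, $m_c$ fixes two vertices of $T$. Then $\varphi(m_c)$ fixes two vertices of $T'$, hence an edge. So it is conjugate to a power of the meridian of a shared component. The same holds for $\varphi^{-1}$, and (b) follows from Lemma \ref{lem:marked}. Point (c) is Lemma \ref{lem:retract}, applied to $\varphi_P(m_c)$ and to $\varphi_P^{-1}(m_{c'})$.
\end{proof}

\subsection{Proof of the classification theorems}
By Proposition \ref{prop:moves}, only the ``only if'' parts of Theorems \ref{theo:refl} and \ref{theo:abs} remain. Orient $L$ and $L'$, and let $\varphi:W(L)\to W(L')$ be the given isomorphism.

\smallskip\noindent\underline{Step 1: reduction to finite labels.}
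This only concerns Theorem \ref{theo:refl}. By Lemma \ref{lem:marked}, we have $\varphi(m_c)\sim m_{c'}^{\pm1}$ whenever $k_c=\infty$. Choose an integer $n>5$ larger than all the finite labels, and replace $\infty$ by $n$ on both links. Then $\varphi$ descends to a reflection isomorphism of the new torsion quotients. The conditions in Definition \ref{def:moves} only involve labels at most $5$. Hence a sequence of moves between the relabelled links remains valid when $n$ is changed back to $\infty$. We may thus assume that all labels are finite.

\smallskip\noindent\underline{Step 2: matching the factors.}
Let $S$ be the whole of $C(L)$ in Theorem \ref{theo:refl}, and the set of shared components in Theorem \ref{theo:abs}. Its elements are marked, by Lemma \ref{lem:marked} and Proposition \ref{prop:factors}. After reversing some components of $L'$, they are normalized. By Proposition \ref{prop:factors}(c), the elements of $S_P:=S\cap C(P)$ are then normalized for $\varphi_P$.

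It suffices to modify each factor $P$ by moves until there is an isotopy of labelled links from $P$ to $P'$ which sends each $c\in S_P$ to $c'$, respecting its orientation. Indeed, a component of $L'$ outside the image of $S$ belongs to a single factor, so we may reorient it to agree with this isotopy. The two links then have the same oriented factors, assembled along the same components, and they are isotopic.

\smallskip\noindent\underline{Step 3: nonabelian factors.}
We apply Theorem \ref{theo:local} to $\varphi_P$ and $S_P$. In case (a), we use (R3). In case (b), if $h$ reverses the orientation of $\Sp^3$, we apply (R1) and compose $h$ with the mirror symmetry. This does not change which meridians are preserved.

Now $h$ comes from an isotopy. It preserves the orientation of each $c\in S_P$, except possibly if $k_c=2$, or if $P$ is exceptional and $k_c=3$. These orientations are corrected by (R2) and (R4).

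\smallskip\noindent\underline{Step 4: abelian factors.}
By Lemma \ref{lem:abelian}, each of $P,P'$ is an unknot or a Hopf link. If $S_P$ is empty, we are in the setting of Theorem \ref{theo:abs}. Both $P$ and $P'$ are then split from the other factors, and we use (R5).

If $S_P$ is not empty, then $P$ and $P'$ have the same number of components. This follows from Proposition \ref{prop:factors}(c) in Theorem \ref{theo:refl}. In Theorem \ref{theo:abs}, it holds because an unknot factor has no shared component. One label of $P$ agrees with the corresponding label of $P'$, and so does the other, if any, since $|W(P)|=|W(P')|$.

There is nothing left to do for unknots. For Hopf links, (R1) changes the sign of the linking number. Two oriented Hopf links with the same linking number are isotopic, with any prescribed matching of the components. This completes the proof of both theorems. \qed

\begin{remark}\label{rem:R4}
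The move (R4) cannot be omitted. Let $K$ be an oriented prime knot such that $K$, its reverse $-K$, and their mirror images $K^*$ and $-K^*$ are pairwise distinct, for instance $9_{32}$. Tie a copy of $K$ in each component of $T(2,4)$, and use the labels $(3,4)$.

Give a knot factor the sign $+$ if it is $K$ or $-K^*$, and the sign $-$ otherwise. Give the torus link factor the sign $\pm$ according as the center of its link group maps in homology to multiples of $m_c\pm m_d$. Reversing a component of the link changes exactly two signs. By uniqueness of the oriented prime factors \cite{Has}, the product of the three signs is therefore an invariant of the unoriented link. It is preserved by (R1) and changed by (R4), while (R2) and (R3) do not apply.
\end{remark}

\section{Seifert links and generalized \texorpdfstring{$J$}{J}-groups}\label{sec:seifert}
\subsection{Seifert links among all links}
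Up to mirror image, a Seifert link is a torus necklace or a keychain (see \cite[Section 7]{GH}). A \emph{torus necklace} is a torus link together with zero, one or both of the cores of the two solid tori. It is prime or an unknot. A \emph{keychain} is a connected sum of Hopf links along a common component.

\begin{corollary}[\textbf{Rigidity of Seifert links}]\label{cor:seifert}
Let $L$ be a labelled Seifert link, and let $L'$ be any labelled link such that $W(L)$ and $W(L')$ are reflection isomorphic. Then $L'$ is equivalent to $L$, unless all labels are $2$, $L$ is equivalent to $T(2,n)$, and $L'$ is a two-bridge link of determinant $n$.
\end{corollary}
\begin{proof}
The moves (R1)--(R4) do not change an unknot. They do not change a keychain either, since each of its factors is a Hopf link with an unshared component. For prime links we apply Corollary \ref{cor:prime}, recalling that the two-bridge Seifert links are the $T(2,n)$ and their mirror images.
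\end{proof}

If $L'$ is also Seifert, we recover Theorem \ref{theo:GH}.

\subsection{Abstract classification of generalized \texorpdfstring{$J$}{J}-groups}
Let $K=(k_1,\dots,k_p)$ have entries in $\N_{\geqslant2}\cup\{\infty\}$, and let $K'=(k_1',\dots,k_p')$ consist of positive integers with $k_i'\mid k_i$. The group $J(K)$ is generated by $s_1,\dots,s_p$, with relations saying that $z:=s_1\cdots s_p$ is central and that $s_i^{k_i}=1$ for $k_i<\infty$. The \emph{generalized $J$-group} $J\binom K{K'}$ is the normal closure of the $s_i^{k_i'}$ in $J(K)$. It is \emph{reduced} if the $k_i'$ are pairwise coprime and at most two of them differ from $1$.

By \cite[Theorem 1.13]{GH}, the finitely generated generalized $J$-groups, the reduced ones, and the torsion quotients of torus necklaces form the same family. Corollary \ref{cor:seifert} shows that the only other links which produce a member of this family, with its reflections, are the two-bridge links labelled $2$. The abelian members are products of at most two cyclic groups. The others are classified as follows.

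\begin{theorem}[\textbf{Isomorphisms of reduced $J$-groups}]\label{theo:J}
Two nonabelian reduced $J$-groups $J\binom K{K'}$ and $J\binom N{N'}$ are isomorphic if and only if, after permuting the columns, we have $K=N$, and $k_i'=n_i'$ whenever $k_i<\infty$.
\end{theorem}
\begin{proof}
Let $W:=J\binom K{K'}$. By \cite[Lemma 6.11]{GH}, the map $s_i\mapsto a_i$ identifies $W/Z(W)$ with
\[Q:=\langle a_1,\dots,a_p\ |\ a_1\cdots a_p=1,\ a_i^{k_i}=1\text{ if }k_i<\infty\rangle.\]
This group determines $K$ up to permutation \cite[Proposition 2.11]{GH}, so we may assume that $K=N$.

Suppose first that all the $k_i$ are finite. Both groups are then torsion quotients of prime links with finite labels, different from the Hopf link. By Theorems \ref{theo:refl} and \ref{theo:abs}, they are isomorphic if and only if they are reflection isomorphic. By \cite[Proposition 1.11]{GH}, this happens exactly when their columns agree up to permutation.

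Suppose now that $r\geqslant1$ entries of $K$ are infinite. Then $Q$ is the free product of a free group of rank $r-1$ and of the groups $\langle a_i\rangle$ with $k_i<\infty$. By \cite[Proposition 1.5]{GH}, $z$ has infinite order and $Z(W)\cong\Z$. So $W$ is a central extension of $Q$, described by a class
\[(e_i)\in H^2(Q;\Z)=\bigoplus_{k_i<\infty}\Z/k_i\Z.\]
For $k_i<\infty$, the preimage of $\langle a_i\rangle$ in $W$ is abelian, and its torsion subgroup has order $\gcd(e_i,k_i)$. This preimage is also $W\cap(\langle s_i\rangle\times\langle z\rangle)$, whose torsion subgroup is $W\cap\langle s_i\rangle=\langle s_i^{k_i'}\rangle$. Hence $\gcd(e_i,k_i)=k_i/k_i'$.

The groups $\langle a_i\rangle$ with $k_i<\infty$ represent the conjugacy classes of maximal nontrivial finite subgroups of $Q$. Thus the pairs $(k_i,k_i')$ with $k_i<\infty$ are invariants of $W$. Conversely, these pairs determine each $e_i$ up to a unit of $\Z/k_i\Z$. Raising each $a_i$ to a power prime to $k_i$, while fixing the free group, defines an automorphism of $Q$. These automorphisms multiply the $e_i$ by arbitrary units. Two extensions with the same pairs are therefore isomorphic.
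\end{proof}

For instance, the groups $J\bigl(\begin{smallmatrix}2&3&\infty\\1&1&n\end{smallmatrix}\bigr)$ for $n\geqslant1$ are all isomorphic. By \cite[Proposition 1.11]{GH}, no two of them are reflection isomorphic. They are torsion quotients of prime links with labels $(2,3,\infty)$, so one infinite label is enough for the conclusion of Theorem \ref{theo:abs} to fail.

\end{document}
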